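\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\def\e{\varepsilon}
\def\Z{\mathbb{Z}}
\def\wo{w^{\mathrm{out}}}
\def\wi{w^{\mathrm{in}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Recurrence in staircases without periodic approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove recurrence in almost every direction for every square tiled staircase
which does not end in a cylinder, for every staircase with bounded steps, and for
almost every staircase with respect to any shift invariant probability measure.
Staircases with rapidly growing steps need not be recurrent, and the exceptional
directions of a square tiled staircase can have Hausdorff dimension one.
\end{abstract}
\maketitle

\section{Introduction}
A staircase is a translation surface made of an infinite chain of rectangles
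running alternately to the right and upwards. Its area is usually infinite, so
Poincar\'e's theorem does not tell us whether the straight-line flow is recurrent.

Periodic staircases are recurrent in almost every direction \cite{HoHuWe,HoWe};
in general this rests on the ergodicity of a compact quotient \cite{KMS}.
Troubetzkoy \cite{Tr} deduced the same conclusion for almost every staircase with
respect to an ergodic shift invariant measure, provided that the support of the
measure contains a periodic staircase. Later, M\'alaga Sabogal and Troubetzkoy
\cite{MaTr} proved recurrence, and unique ergodicity in almost every direction,
for Baire generic staircases, which have arbitrarily narrow steps. Delecroix,
Hubert and Valdez \cite[Corollary 1.2.38]{DHV} give recurrence in all directions
for a staircase with independent random parameters whose law has a half-line in
its support. None of these results applies, for instance, to a square tiled
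staircase coded by a Sturmian sequence.

We remove all hypotheses on the invariant measure from Troubetzkoy's theorem.
For square tiled staircases, and whenever the steps are bounded, we replace
``almost every staircase'' by ``every staircase''. These results come from a
uniform bound on the measure of the orbits which cross a long flat tube. The same
bound gives recurrence for billiards in polygonal channels with arbitrary angles.

The proof uses Fourier series in the direction variable, a method due to Guillemin
and Kazhdan \cite{GuKa} and developed for flat surfaces by Forni and Moll
\cite{FoMo}. The closest argument is OpenAI's proof of ergodicity for irrational
triangular billiards \cite{Op}. The telescoping energy estimate in Step~4 below is
a boundary version of an estimate in that paper. Smoothing in position only, and
discarding long orbit segments which pass near a vertex, are also used there. That
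proof is qualitative and concerns an invariant function on one compact surface.
What is new here is a quantitative estimate for an open system, in which the
energy is controlled without reference to the areas or shapes of the polygons.
Our proofs do not depend on any of the papers cited.

\section{Arbitrary staircases}
We follow the notation of \cite{Tr}. Let $\Sigma'$ be the space of sequences
$v=(l_n,h_n,l'_n,h'_n)_{n\in\Z}$ with $l_n,h'_n\ge0$ and $h_n,l'_n>0$, and let
$\sigma$ be the shift. For each $n$ take four rectangles, of width and height
$$R^l_n:\ l'_{n-1}\times h_n,\quad R_n:\ l_n\times h_n,\quad
R^r_n:\ l'_n\times h_n,\quad R'_n:\ l'_n\times h'_n,$$
omitting degenerate ones. Arrange $R^l_n,R_n,R^r_n$ in a row from left to right,
and $R^r_n,R'_n,R^l_{n+1}$ in a column from bottom to top. Then glue by
translations the two ends of each row, the two ends of each column, the two
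horizontal sides of each $R_n$, and the two vertical sides of each $R'_n$. The
result is the staircase $T_v$.

A measure preserving flow is \emph{recurrent} if almost every point of any
measurable set returns to this set at arbitrarily large times. A staircase is
\emph{recurrent} if its straight-line flow is recurrent in almost every direction.

\begin{theorem}\label{stationary}
Let $\nu$ be any $\sigma$-invariant probability measure on $\Sigma'$. Then $T_v$
is recurrent for $\nu$-a.e.\ $v$.
\end{theorem}

There is no condition on the support or on the moments of $\nu$. The next result
involves no measure, and puts no restriction on $l_n$ and $h'_n$.

\begin{theorem}\label{bounded}
The staircase $T_v$ is recurrent whenever $\min(h_n,l'_n)$ is bounded, and more
generally whenever
$$\min(h_n,l'_n)=o\big(\sqrt{\log\log|n|}\,\big)\qquad\text{as }|n|\to\infty.$$
\end{theorem}

This covers every member of the family of staircases in \cite{MaTr}, where
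$h_n=1$. Some bound on the growth is necessary.

\begin{theorem}\label{transient}
If $l_n=h'_n=0$, $h_n=(2|n|)!$ and $l'_n=(2|n|+1)!$, then $T_v$ is not recurrent
in any direction other than the horizontal and vertical ones.
\end{theorem}

\section{Square tiled staircases}
Given $s\in\{0,1\}^\Z$, lay out a chain of unit squares, going up from the $n$th
square if $s_n=0$ and to the right if $s_n=1$. Gluing the two ends of each finite
row and column gives a surface $T_s$. Say that $s$ has a \emph{constant tail} if it
is constant near $+\infty$ or near $-\infty$. If $s$ has no constant tail, then
$T_s=T_v$ for some $v$ with $h_n=l'_n=1$ and with $l_n,h'_n$ integers. Every such
$v$ arises in this way.

\begin{theorem}\label{square}
The staircase $T_s$ is recurrent if and only if $s$ has no constant tail.
\end{theorem}

The non-recurrent directions of a periodic staircase are non-ergodic directions of
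its compact quotient. By a theorem of Masur \cite{Ma} they have Hausdorff dimension
at most $1/2$. Without periodicity, ``almost every direction'' cannot be improved
to any bound on the dimension.

\begin{theorem}\label{dimension}
There is a sequence $s$ with no constant tail such that the set of directions in
which $T_s$ is not recurrent has Hausdorff dimension one.
\end{theorem}

\section{Proofs}
We write $X\lesssim Y$ if $X\le KY$ for an absolute constant $K$.

A \emph{flat tube} is an oriented surface without boundary, obtained by gluing
convex Euclidean polygons edge to edge by isometries, with the following structure.
The polygons are grouped into finite nonempty families $C_i$, $i\in\Z$, called
\emph{cells}, and polygons of $C_i$ and $C_j$ are glued only if $|i-j|\le1$. The
\emph{cut} $\gamma_i$ is the union of the edges between $C_{i-1}$ and $C_i$, and
$|\gamma_i|$ is its length. A \emph{block} is a union $C_a\cup\dots\cup C_{b-1}$.
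We consider the geodesic flow on the unit tangent bundle. A trajectory stops when
it hits any vertex of a polygon.

A \emph{current} on a block $C$ is a divergence free vector field $J$ which is
Lipschitz on each polygon and continuous across the interior edges of $C$. Its flux
$F(J)$ through $\gamma_i$, counted towards $C_i$, is the same for all $a\le i\le b$.
Let $\kappa(C)$ be the least constant such that
$$F(J)^2\le\kappa(C)\int_C|\nabla J|^2\qquad\text{for every current $J$ on $C$},$$
with $\kappa(C)=\infty$ if there is none. Enlarging a block cannot increase $\kappa$.

Let $P_i$ be the set of unit vectors based on an open edge of $\gamma_i$ and
transverse to it. Orient each such edge so that $C_i$ is on its left. As coordinates
on $P_i$ we use the arclength $x$ and the angle $\theta$ with the edge. Put
$$dm=dx\,d\theta,\qquad \omega=|\sin\theta|,\qquad d\mu=\omega\,dm.$$
The first return map $\phi$ to $\bigcup_iP_i$ is injective and preserves $\mu$.
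Since cells have finite area, $\phi$ and $\phi^{-1}$ are defined almost everywhere.

For $a<b$, the \emph{transmission} $t(a,b)$ is the $\mu$-measure of the set of
vectors in $P_a$ whose orbit reaches $\gamma_b$ before returning to $\gamma_a$. By
time reversal, crossings from $\gamma_b$ to $\gamma_a$ have the same measure. An
orbit which crosses a block also crosses its sub-blocks, so $t(a,b)\le t(a',b')$
if $a\le a'<b'\le b$.

Our recurrence results all follow from the next estimate, which is proved at the
end of this section.

\begin{theorem}\label{tube}
Let $N\ge3$. Suppose that $|\gamma_i|\le\lambda$ for $0\le i\le N$ and
$\kappa(C_i)\le\lambda^2$ for $0\le i<N$. Let $\Theta$ be the sum of the angles of
all the polygons in $C_0,\dots,C_{N-1}$. Then
$$t(0,N)\lesssim\lambda\Big(\frac{\Theta}{N\log\log N}\Big)^{1/2}.$$
\end{theorem}

We pass from transmission to recurrence by the last visit argument of \cite{Tr}.

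\begin{lemma}\label{recur}
Suppose that $\inf_{j<a<b}t(a,b)=\inf_{a<b<j}t(a,b)=0$ for every $j$. Then the
geodesic flow is recurrent. If the tube is a translation surface, then its
straight-line flow is recurrent in almost every direction.
\end{lemma}

\begin{proof}
Let $B_j\subset P_j$ be the set of vectors which never return to $P_j$. The sets
$\phi^kB_j$, $k\ge0$, are disjoint, and each $P_i$ has finite measure. Hence almost
every orbit starting in $B_j$ visits each cut finitely often, and so tends to one
end of the tube. Let $j<a<b$. To an orbit tending to $+\infty$ associate its last
visit to $P_a$. This map is injective and measure preserving, and its image
consists of vectors transmitted to $\gamma_b$. Thus these orbits have measure at
most $t(a,b)$. The other end is treated in the same way, so $\mu(B_j)=0$.

Up to a null set, the orbits which meet $P_j$ therefore form a suspension flow over
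a map preserving a finite measure. The orbits which meet no cut stay in one cell,
which has finite area. In both cases Poincar\'e's theorem gives recurrence. On a
translation surface, Fubini's theorem shows that in almost every direction all the
$B_j$ are null, and the same reasoning applies in each such direction.
\end{proof}

A staircase is a flat tube with cells
$$C_{2n}=R^r_n\cup R'_n,\qquad C_{2n+1}=R^l_{n+1}\cup R_{n+1}.$$
The cut $\gamma_{2n}$ consists of the vertical sides of $R^r_n$, and
$\gamma_{2n+1}$ of the horizontal sides of $R^l_{n+1}$. Put $c_{2n}=h_n$ and
$c_{2n+1}=l'_n$, so that $|\gamma_i|=2c_i$. Call the index $i$
\emph{$\lambda$-narrow} if $c_i\le\lambda$ and $\min(c_{i+1},c_{i+2})\le\lambda$.

\begin{lemma}\label{narrow}
If the interval $[a,b)$ contains $M\ge9$ indices which are $\lambda$-narrow, then
$$t(a,b)\lesssim\lambda\Big(\frac{b-a}{M\log\log M}\Big)^{1/2}.$$
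\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{kappa}
\kappa(C_i)\le c_ic_{i+1},\qquad\kappa(C_i\cup C_{i+1})\le c_ic_{i+2}.
\end{equation}
Take $i=2n$; for odd $i$ exchange the two axes. Let $J$ be a current with flux $F$
and horizontal component $J_1$. Then $F=-\int_{R^r_n}\partial_xJ_1$, and the first
inequality follows from the Cauchy--Schwarz inequality.

For the second, put $H=h_n+h_{n+1}$ and $q=h_nh_{n+1}$. For $0\le x\le l'_n$, let
$A(x)$ and $B(x)$ be the means of $J_1$ over the vertical segments of abscissa $x$
in $R^r_n$ and in $R^l_{n+1}$. Using the divergence theorem in $R^l_{n+1}$, we have
$$F=h_n\big(A(0)-A(l'_n)\big)=h_{n+1}\big(B(l'_n)-B(0)\big).$$
So $D=B-A$ satisfies $D(l'_n)-D(0)=FH/q$. The top of $R^l_{n+1}$ is glued to the
bottom of $R^r_n$, so the two segments form one segment $I_x$ of length $H$. Hence
$$D(x)^2\le H\int_{I_x}|\partial_yJ_1|^2,\qquad
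D'(x)^2\le\frac Hq\int_{I_x}|\partial_xJ_1|^2 .$$
Since $(y-z)^2\le2\big|\,y|y|-z|z|\,\big|$ for real $y,z$, it follows that
$$\Big(\frac{FH}q\Big)^2\le4\int_0^{l'_n}|DD'|\,dx
\le\frac{2H}{\sqrt q}\int|\nabla J|^2 .$$
As $H\ge2\sqrt q$, we get $F^2\le q\int|\nabla J|^2$. This proves \eqref{kappa}.

Now keep every second one of the $M$ narrow indices. We obtain $i_0<\dots<i_N$ with
$i_{k+1}-i_k\ge2$ and $N\ge M/3$. Regard the block between $\gamma_{i_k}$ and
$\gamma_{i_{k+1}}$ as a single cell. By \eqref{kappa} it has $\kappa\le\lambda^2$.
The cuts $\gamma_{i_k}$ have length at most $2\lambda$, and the total angle is at
most $4\pi(b-a)$. Since $t(a,b)\le t(i_0,i_N)$, Theorem \ref{tube} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stationary}]
The sets $U_\lambda=\{v:h_0\le\lambda,\ l'_0\le\lambda\}$, $\lambda=1,2,\dots$,
cover $\Sigma'$. By Birkhoff's theorem, almost every $v\in U_\lambda$ visits
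$U_\lambda$ with positive frequency under both $\sigma$ and $\sigma^{-1}$. If
$\sigma^nv\in U_\lambda$, then $2n$ is $\lambda$-narrow. By Lemma \ref{narrow},
$t(a,b)\to0$ when $a$ is fixed and $b\to+\infty$, and also when $b$ is fixed and
$a\to-\infty$. Now apply Lemma \ref{recur}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
Let $\lambda_M=\max_{M\le n<2M}\min(h_n,l'_n)$. For $M\le n<2M$, the pair
$\{2n,2n+1\}$ contains an index $i$ with $c_i\le\lambda_M$. Three consecutive pairs
contain three such indices, and two of them differ by at most $2$. So $[2M,4M)$
contains at least $\lfloor M/3\rfloor$ indices which are $\lambda_M$-narrow. By
Lemma \ref{narrow},
$$t(2M,4M)\lesssim\lambda_M/\sqrt{\log\log M}\longrightarrow0 .$$
In the same way $t(-4M,-2M)\to0$, and Lemma \ref{recur} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transient}]
Put $X_n=l'_0+\dots+l'_n$ and $Y_n=h_0+\dots+h_n$. Draw the staircase in the plane
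with the lower left corner of $R^r_0$ at the origin. For $n\ge1$ the $n$th column is
$[X_{n-1},X_n]\times[Y_{n-1},Y_{n+1}]$. We have $Y_n/X_n\to0$ and
$Y_{n+1}/X_n\to\infty$. So for each $\xi>0$ and large $x_0$, the half-strip
$\{|y-\xi x|\le1,\ x\ge x_0\}$ lies in the interior of the union of the columns.
Hence neither direction of slope $\xi$ is recurrent. Reflecting every rectangle in
its vertical axis respects the gluings, which settles negative slopes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{square}]
If $s$ has no constant tail, apply Theorem \ref{bounded}. Otherwise $T_s$ contains
a half-infinite cylinder, along which orbits escape in an open set of directions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dimension}]
Take $h_n=l'_n=1$ and $h'_n=0$ for all $n$. Take $l_n=2^{n^3}-1$ for $n\ge1$ and
$l_n=0$ for $n\le0$. Let $E$ be the set of $\xi\in[1,5/4)$ whose binary digits in
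the places $n^3+1,\dots,n^3+n+3$ vanish for every $n\ge1$. These places have density
zero. Choosing the free digits by fair coin tossing gives each dyadic interval of
length $2^{-k}$ mass at most $2^{-k+o(k)}$. By the mass distribution principle, $E$
has Hausdorff dimension one.

Let $\xi\in E$. Suppose that an orbit of slope $\xi$ enters $R^r_{n-1}$ through its
left side at height $y\in(0,3/4)$, where $n\ge1$. Since $1<y+\xi<2$, it leaves
$R^l_n$ through its right side. It then crosses the cylinder $R_n$ and enters
$R^r_n$ at height $y+2^{n^3}\xi\bmod1$. The fractional part of $2^{n^3}\xi$ is at
most $2^{-n-3}$, and these bounds add up to $1/8$. Thus every orbit which enters
$R^r_0$ from the left at a height in $(0,1/2)$ passes through the columns one after
the other and never returns. The direction is not recurrent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tube}]
Write $t=t(0,N)$. Integrating the velocities of the transmitted orbits gives a
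rough vector field with flux $t$ through every cut. We will regularize it to a
current $J$ on each cell, changing the fluxes very little, in such a way that
$\int|\nabla J|^2\lesssim\Theta/\log\log N$. The hypothesis on $\kappa$ then forces
$t$ to be small.

By scaling we may take $\lambda=1$. Since $t\le2$ and $\Theta\ge\pi N$, we may
assume that $N$ is larger than an absolute constant and that
$\Theta\le N\log\log N$. Put $P=P_0\cup\dots\cup P_N$, so that
$\mu(P)\le m(P)\lesssim N$. From now on $\phi(p)$ is defined only if the trajectory
from $p$ to $\phi(p)$ lies in the block $C_0\cup\dots\cup C_{N-1}$.

Let $u:P\to\{0,1\}$ be the indicator function of the union of the $\phi$-orbits
which enter the block through $\gamma_0$ and leave it through $\gamma_N$. Then
$u\circ\phi=u$ on the domain of $\phi$. Each of these orbits has algebraic
intersection number one with every cut, so
\begin{equation}\label{flux}
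\int_{P_i}u\sin\theta\,dm=t\qquad(0\le i\le N).
\end{equation}

\medskip\noindent\emph{Step 1: singular points.}
A \emph{leaf} is the set of vectors of $P$ on a given edge with a given angle
$\theta$. We measure length on a leaf by $\omega\,dx$, which is the width of the
beam. A prime denotes the derivative with respect to this length.

Call $p\in P$ \emph{singular} if its forward or backward trajectory runs inside the
block to a vertex without crossing a cut. Let $d(p)$ be the distance, in the leaf of
$p$, from $p$ to the set consisting of the singular points and the two ends of the
leaf. If a parallel beam leaves a convex polygon through more than one edge, then
one of its rays hits a vertex. This gives the following property.
\begin{itemize}
\item[$(*)$] Let $I$ be an interval in a leaf, containing no singular point. Then
either $\phi$ is nowhere defined on $I$, or all trajectories from $I$ cross the same
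edges and $\phi$ maps $I$ isometrically into a leaf. The same holds for $\phi^{-1}$.
\end{itemize}

The rays leaving the corners of the polygons have total angular measure $\Theta$.
At its first crossing of a cut, each ray gives two opposite singular points, and all
singular points arise in this way. Among rays from one corner which cross a given
sequence of edges, $\theta$ equals the initial angle plus a constant. So the number
of singular points in a leaf, integrated over $\theta$ and summed over the edges, is
at most $2\Theta$. Also, the block has at most $3\Theta/\pi$ edges. Therefore
\begin{equation}\label{sing}
\mu\{d<\delta\}\lesssim\Theta\delta\qquad(\delta>0).
\end{equation}

\medskip\noindent\emph{Step 2: smoothing.}
Fix a smooth even probability density $\eta$ supported in $(-1,1)$. On each leaf,
extend $u$ by zero to the whole line, convolve with $\e^{-1}\eta(\cdot/\e)$, and
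restrict to the leaf. Call the result $u_\e$. Plancherel's theorem on each leaf gives
$$\int_0^\infty\e^2\|u_\e'\|^2_{L^2(\mu)}\,\frac{d\e}\e
\lesssim\|u\|^2_{L^2(\mu)}\lesssim N.$$
Put $L=\log N$. We can therefore fix $\e\in[N^{-1/3},N^{-1/6}]$ so that $g=u_\e$
satisfies
\begin{equation}\label{gprime}
\int_P|g'|^2\,d\mu\lesssim\frac N{\e^2L}.
\end{equation}
Clearly $0\le g\le1$. By $(*)$ and the invariance of $u$,
\begin{equation}\label{ginv}
g(\phi p)=g(p)\quad\text{if $\phi p$ is defined and }\max\big(d(p),d(\phi p)\big)>\e .
\end{equation}
The integrals of $g$ and $u$ over a leaf differ by at most $2\e$. So by \eqref{flux},
\begin{equation}\label{gflux}
\sum_{i=0}^N\Big|\int_{P_i}g\sin\theta\,dm-t\Big|\lesssim\e\Theta .
\end{equation}

\medskip\noindent\emph{Step 3: cutting off near the singular orbits.}
Set
$$r_0=L^{-1/3},\qquad r_1=L^{-1/6},\qquad
\Lambda=\log\frac{r_1}{r_0}=\frac{\log\log N}6,\qquad\tau=\frac{r_0}\e .$$
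Since $N$ is large, we have $\Lambda\ge1$, $\tau\le N^{1/3}$ and $1/\tau<r_0/2$.

We assign the duration $\omega(p)$ to the step from $\phi^{-1}p$ to $p$, whatever
its true length. The time between $p$ and $\phi^kp$ is then
$S_k(p)=\sum_{j=1}^k\omega(\phi^jp)$ for $k\ge0$, and $S_k(p)=S_{-k}(\phi^kp)$ for
$k<0$. Define
$$\rho(p)=\inf_k\Big(\frac{S_k(p)}\tau+\tau\,d(\phi^kp)\Big),$$
where $k$ runs over the integers for which $\phi^kp$ is defined. We claim that
\begin{itemize}
\item[(i)] $\rho\le\tau d$, and $|\rho(p)-\rho(\phi^{-1}p)|\le\omega(p)/\tau$;
\item[(ii)] $\rho$ is $\tau$-Lipschitz on each leaf;
\item[(iii)] $\int_{\{\rho<r\}}\omega\,d\mu\lesssim\Theta r^2$ for $r\ge1/\tau$.
\end{itemize}
Property (i) is immediate from the definition.

For (ii), let $p,q$ lie in one leaf at distance $\delta$, and let $\phi^kp$ be
defined, say with $k\ge0$. Push the interval $[p,q]$ forward using $(*)$. If it
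meets no singular point before step $k$, then $S_k(q)=S_k(p)$ and
$d(\phi^kq)\le d(\phi^kp)+\delta$. If it first meets one at step $j<k$, then
$S_j(q)\le S_k(p)$ and $d(\phi^jq)\le\delta$. Negative $k$ are treated in the same
way. Taking the infimum over $k$ gives $\rho(q)\le\rho(p)+\tau\delta$.

For (iii), note that if $\rho(p)<r$, then $p=\phi^jq$ with $d(q)<r/\tau$ and
$S_j(q)<r\tau$. Since $\phi$ preserves $\mu$,
$$\int_{\{\rho<r\}}\omega\,d\mu\le
\int_{\{d<r/\tau\}}\ \sum_{j:\,S_j(q)<r\tau}\omega(\phi^jq)\,d\mu(q).$$
The sum is at most $2r\tau+1\le3r\tau$, so (iii) follows from \eqref{sing}.

We now use the classical logarithmic cutoff. Let $f(r)=\Lambda^{-1}\log(r/r_0)$ on
$[r_0,r_1]$, with $f=0$ below $r_0$ and $f=1$ above $r_1$. Put $\chi=f\circ\rho$.
Let $G=2/(\Lambda\rho)$ where $r_0/2\le\rho\le2r_1$, and $G=0$ elsewhere. On the
interval of radius $r_0/2$ about $\rho(p)$, the function $f$ is $G(p)$-Lipschitz. So
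by (i) and (ii), for almost every $p$ at which the terms are defined,
\begin{equation}\label{chi}
|\chi(p)-\chi(\phi^{-1}p)|\le\frac{\omega(p)G(p)}\tau,\qquad
|\chi'(p)|,\ |\chi'(\phi^{-1}p)|\le\tau G(p).
\end{equation}
Divide $[r_0/2,2r_1]$ into $O(\Lambda)$ dyadic ranges and apply (iii) to each of
them. This gives
\begin{equation}\label{G}
\int_PG^2\omega^2\,dm=\int_PG^2\omega\,d\mu\lesssim\frac\Theta\Lambda .
\end{equation}

Let $w=\chi g$. Put $\wo(p)=w(p)$ if $\phi p$ is defined, and
$\wi(p)=w(\phi^{-1}p)$ if $\phi^{-1}p$ is defined. Let these functions be zero
otherwise. By (i), both vanish where $d\le\e/2$. Together with $(*)$ and (ii), this
shows that both are Lipschitz on each leaf, uniformly over the leaves, and vanish at
its ends.

If $\chi(p)$ or $\chi(\phi^{-1}p)$ is nonzero, then $g(p)=g(\phi^{-1}p)$ by (i) and
\eqref{ginv}. Hence $\wo-\wi=(\chi-\chi\circ\phi^{-1})g$ almost everywhere on
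$P_1\cup\dots\cup P_{N-1}$. On $P_0\cup P_N$ we simply use $|\wo-\wi|\le1$. From
\eqref{chi} and \eqref{G} we obtain
\begin{equation}\label{jump}
\int_P|\wo-\wi|^2\,dm\lesssim\frac\Theta{\tau^2\Lambda}+1
\lesssim\frac\Theta{\tau^2\Lambda},
\end{equation}
because $\tau^2\le N^{2/3}$. Next, $\partial_x$ is $\omega$ times the derivative
along the leaf. Using the invariance of $\mu$, \eqref{gprime}, \eqref{chi} and
\eqref{G}, we get
\begin{equation}\label{deriv}
\int_P|\partial_x(\wo+\wi)|^2\,dm
\lesssim\int_P|g'|^2\,d\mu+\tau^2\int_PG^2\omega\,d\mu
\lesssim\frac{\tau^2\Theta}\Lambda,
\end{equation}
because $1/(\e^2L)=\tau^2L^{-1/3}$.

\medskip\noindent\emph{Step 4: the energy estimate.}
Define a function $W$ on the unit tangent bundle of each cell of the block. It
equals $w(p)$ along the trajectory from $p$ to $\phi p$, and it is zero on vectors
which lie on no such trajectory. Outside the block put $W=0$.

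Consider one polygon, with an oriented isometric complex coordinate $z$, and fix a
direction $\theta$ in this coordinate. By $(*)$, each component $I$ of $\{d>0\}$ in
a leaf, on which $\phi$ is defined, sweeps out a band. These bands cross the polygon
in direction $\theta$ along pairwise disjoint strips. Across each strip
$W(\cdot,\theta)$ is a copy of $w|_I$, which vanishes near both ends of $I$. Outside
the strips it is zero. Thus $W(\cdot,\theta)$ is Lipschitz on the polygon, uniformly
in $\theta$. It is continuous across the interior edges of the cell transverse to
$\theta$, and
\begin{equation}\label{transport}
(e^{i\theta}\partial+e^{-i\theta}\bar\partial)W=0 .
\end{equation}
Let $W^+$ and $W^-$ be the boundary values of $W$ on $P_i$ from $C_i$ and from
$C_{i-1}$. Then $(W^+,W^-)$ equals $(\wo,\wi)$ where $\sin\theta>0$, and $(\wi,\wo)$
where $\sin\theta<0$.

Expand $W=\sum_kW_k(z)e^{ik\theta}$. A change of coordinate multiplies $W_k$ by a
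constant of modulus one. So the form $\overline{W_k}\,dW_k$ is well defined, and so
are the numbers
$$\alpha_k=\int|\partial W_k|^2,\qquad\beta_k=\int|\bar\partial W_k|^2,$$
where we integrate over all polygons of the block. Equation \eqref{transport} says
that $\partial W_k=-\bar\partial W_{k+2}$, so $\alpha_k=\beta_{k+2}$. By Parseval's
identity $\sum_k\beta_k<\infty$. Hence for every $j$,
\begin{equation}\label{telescope}
\beta_j=\sum_{n\ge0}(\beta_{j+2n}-\alpha_{j+2n}).
\end{equation}

The Jacobian of $W_k$ is $|\partial W_k|^2-|\bar\partial W_k|^2$. By Green's formula
its integral over a polygon is
$\frac12\operatorname{Im}\oint\overline{W_k}\,dW_k$. When we sum over the polygons,
the interior edges of each cell cancel. With
$\gamma=\gamma_0\cup\dots\cup\gamma_N$, we are left with
\begin{align*}
\alpha_k-\beta_k
&=\frac12\operatorname{Im}\int_\gamma
\Big(\overline{W^+_k}\,\partial_xW^+_k-\overline{W^-_k}\,\partial_xW^-_k\Big)dx\\
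&=\frac12\operatorname{Im}\int_\gamma
\overline{(W^+_k-W^-_k)}\;\partial_x(W^+_k+W^-_k)\,dx .
\end{align*}
For the second equality, integrate by parts on each edge: the functions $W_k^\pm$
vanish at its ends, so the integral of the two mixed terms is real. The
Cauchy--Schwarz inequality, Parseval's identity, \eqref{jump} and \eqref{deriv} now
give
$$\sum_k|\alpha_k-\beta_k|
\lesssim\|\wo-\wi\|_{L^2(m)}\,\|\partial_x(\wo+\wi)\|_{L^2(m)}
\lesssim\frac\Theta\Lambda .$$
By \eqref{telescope}, $\beta_j\lesssim\Theta/\Lambda$ for every $j$.

Define the vector field $J=\int_0^{2\pi}We^{i\theta}\,d\theta=2\pi W_{-1}$. It is
divergence free by \eqref{transport}, so its restriction to each cell is a current.
Moreover
\begin{equation}\label{energy}
\sum_{i=0}^{N-1}\int_{C_i}|\nabla J|^2
=8\pi^2(\alpha_{-1}+\beta_{-1})=8\pi^2(\beta_1+\beta_{-1})
\lesssim\frac\Theta\Lambda .
\end{equation}

\medskip\noindent\emph{Step 5: comparison of the fluxes.}
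For $0\le i<N$, the flux of $J|_{C_i}$ is $F_i=\int_{P_i}W^+\sin\theta\,dm$. Since
$\kappa(C_i)\le1$, \eqref{energy} gives $\sum F_i^2\lesssim\Theta/\Lambda$. Hence
$\sum|F_i|\lesssim(N\Theta/\Lambda)^{1/2}$.

By (i) and \eqref{ginv}, $W^+=g$ almost everywhere on $P_i\cap\{\rho>2r_1\}$. By the
Cauchy--Schwarz inequality and (iii),
$$\mu\{\rho\le2r_1\}\le\Big(m(P)\int_{\{\rho\le2r_1\}}\omega\,d\mu\Big)^{1/2}
\lesssim r_1\sqrt{N\Theta}.$$
With \eqref{gflux}, this gives $\sum|F_i-t|\lesssim\e\Theta+r_1\sqrt{N\Theta}$.
Dividing by $N$, we conclude that
$$t\lesssim\Big(\frac\Theta N\Big)^{1/2}
\Big(\Lambda^{-1/2}+r_1+\e\sqrt{\Theta/N}\Big)
\lesssim\Big(\frac\Theta{N\Lambda}\Big)^{1/2},$$
where we used $r_1=L^{-1/6}$, $\e\le N^{-1/6}$ and $\Theta/N\le\log\log N$.
\end{proof}

\section{Remarks}
Theorem \ref{tube} does not require the gluings to be translations, so it applies to
billiards. Almost sure recurrence of random Lorentz tubes with dispersing scatterers
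was proved in \cite{CrLeSe} using hyperbolicity. For polygonal tubes we need neither
randomness nor rational angles.

\begin{corollary}
Consider a billiard table formed by a chain of polygons $Q_i$, $i\in\Z$, with
connected interiors and possibly with polygonal holes. Suppose that $Q_i$ opens into
$Q_{i+1}$ along one side, and that all remaining sides are walls. If the $Q_i$, with
their walls, fall into finitely many congruence classes, and each has two
non-parallel walls, then the billiard flow is recurrent for the Liouville measure.
\end{corollary}

\begin{proof}
Triangulate the $Q_i$ without adding vertices, and double the table along the walls.
This gives a flat tube whose geodesic flow covers the billiard flow. The cell $C_i$,
made of two copies of $Q_i$, is connected. It carries no nonzero parallel vector
field, because the reflections in two non-parallel walls compose to a nontrivial
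rotation.

We claim that $\kappa(C_i)<\infty$. Otherwise, by the trace inequality, there would
be currents of $H^1$-norm one whose gradients tend to zero in $L^2$. By the
Poincar\'e inequality on each triangle, a subsequence would converge in $H^1$ to a
nonzero parallel field, which is impossible. As there are finitely many types of
cells, Theorem \ref{tube} shows that $t(a,b)\to0$ as $b-a\to\infty$. Now apply Lemma
\ref{recur}.
\end{proof}

Recurrence cannot be replaced by ergodicity in Theorems \ref{stationary},
\ref{bounded} and \ref{square}: some periodic square tiled staircases are
non-ergodic in almost every direction \cite{FrUl}.

We have not determined the critical growth rate between Theorems \ref{bounded} and
\ref{transient}, and we do not claim that the rate in Theorem \ref{tube} is sharp.
We also do not know whether $T_v$ is recurrent as soon as $\min(h_n,l'_n)$ has a
finite lower limit at both ends.

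\end{document}
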